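\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Sharp heat content bounds for singular data\\ under a Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $D$ be an open set in a complete Riemannian manifold $M$, let $\delta$ be the distance to $\partial D$, and suppose that the strong Hardy inequality holds on $D$. We estimate the heat content of $D$ with initial temperature $\delta^{-\alpha}$ and specific heat $\delta^{-\beta}$, for all $\alpha<2$, $\beta<2$ and $t>0$. If $M$ has non-negative Ricci curvature, the heat content lies between two integrals of the form $C\int_D\delta^{-\alpha-\beta}e^{-at/\delta^2}$. The proof rests on a characterisation of the Hardy inequality by the time which Brownian motion spends near $\partial D$. On an arbitrary $M$ the upper bound can fail, but it holds with polynomial decay of any order in place of the exponential. This removes the $\epsilon$-loss, the curvature hypothesis and the restriction $\alpha,\beta>1$ from a theorem of van den Berg, Gilkey, Grigor'yan and Kirsten. We also prove the converse of the resulting theorem.
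\end{abstract}

\noindent Mathematics Subject Classification (2020): 58J35; 35K20; 26D10.

\noindent\textbf{Keywords}: heat content, Hardy inequality, boundary layer, singular data.

\section{Introduction}\label{sec1}

Let $M$ be a smooth, connected, complete Riemannian manifold of dimension $m$ without boundary, and let $D$ be an open subset with $\emptyset\ne D\ne M$. We write $d$ for the geodesic distance, $B(x,r)$ for open balls, $|E|$ for the measure of $E$, and
\[
\delta(x)=d(x,M\setminus D),\qquad D_r=\{x\in D:\delta(x)<r\}.
\]
Let $p(x,y;t)$ be the Dirichlet heat kernel of $D$ for the equation $\partial_tu=\Delta u$. For non-negative measurable $\psi,\phi$ on $D$ put
\[
u_\psi(x;t)=\int_Dp(x,y;t)\psi(y)\,dy,\qquad
Q_{\psi,\phi}(t)=\int_Du_\psi(x;t)\phi(x)\,dx ,
\]
the value $+\infty$ being allowed. Then $Q_{\psi,\phi}=Q_{\phi,\psi}$ is the heat content of $D$ for the initial temperature $\psi$ and the specific heat $\phi$. Our concern is with the data
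\[
\psi_\alpha=\delta^{-\alpha}.
\]
No regularity of $\partial D$ is assumed. Its place is taken by the strong Hardy inequality
\begin{equation}\label{H}
\int_D\frac{w^2}{\delta^2}\le c^2\int_D|\nabla w|^2,\qquad w\in C_c^\infty(D),
\end{equation}
which extends to $w\in W^{1,2}_0(D)$. It holds, for instance, for convex and for bounded Lipschitz domains in $\R^m$, and for simply connected domains in $\R^2$; see \cite{An,D89}.

When $\overline D$ is compact and $\partial D$ is smooth, the small time asymptotics of $Q_{\psi_\alpha,\psi_\beta}$ were determined by van den Berg and Gilkey \cite{BG12,BG15}. Less is known under \eqref{H} alone. Bounds of the form $Q_{1,1}(t)\le Ct^{-N/2}\int_D\delta^N$ were proved in \cite{BG04,B06}, and one singular datum was treated in \cite{B07}. For two singular data, van den Berg, Gilkey, Grigor'yan and Kirsten proved the following \cite[Theorem 5]{BGGK}. Suppose that \eqref{H} holds, that $M$ has non-negative Ricci curvature, that $\delta$ is bounded, and that $|D_r|\le\kappa r^\gamma$ for all $r>0$, where $0<\gamma\le1$. Then for $1<\alpha<2$, $1<\beta<2$ and every $\epsilon>0$,
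\begin{equation}\label{old}
Q_{\psi_\alpha,\psi_\beta}(t)=O\bigl(t^{-\epsilon+(\gamma-\alpha-\beta)/2}\bigr),\qquad t\to0 .
\end{equation}

Our first result assumes nothing but \eqref{H}. Its case $N=0$ already gives \eqref{old} with $\epsilon=0$.

\begin{theorem}\label{T1}
Suppose that \eqref{H} holds. Let $\alpha<2$, $\beta<2$ and $N\ge0$. There is a constant $C$, depending only on $c,\alpha,\beta,N$, such that for all $t>0$
\begin{equation}\label{gen}
Q_{\psi_\alpha,\psi_\beta}(t)\le C\int_D(\delta+\sqrt t)^{-\alpha-\beta}\Bigl(\frac{\delta}{\delta+\sqrt t}\Bigr)^{N}.
\end{equation}
\end{theorem}

If the Ricci curvature is non-negative, we can identify the admissible singularities exactly and obtain two-sided bounds for all times. The key is an estimate for boundary layers.

\begin{theorem}\label{T2}
Let $M$ have non-negative Ricci curvature.
\begin{enumerate}
\item[(i)] Inequality \eqref{H} holds for some $c$ if and only if there is $A<\infty$ such that
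\begin{equation}\label{occ}
\int_0^\infty u_{1_{D_r}}(x;t)\,dt\le Ar^2,\qquad x\in D,\ r>0 .
\end{equation}
One can choose $A$ in terms of $m$ and $c$, and $c$ in terms of $A$.
\item[(ii)] If \eqref{H} holds then, with $C$ depending only on $m$ and $c$,
\begin{equation}\label{layer}
u_{1_{D_r}}(x;t)\le\frac{Cr^2}{(\delta(x)+\sqrt t)^2},\qquad x\in D,\ r>0,\ t>0 .
\end{equation}
\item[(iii)] If \eqref{H} holds and $u_1(x;t)<1$, then $\liminf_{r\to0}r^{-2}u_{1_{D_r}}(x;t)>0$. For such $(x,t)$ and non-increasing $f:(0,\infty)\to[0,\infty)$, the temperature $u_{f(\delta)}(x;t)$ is finite if and only if
\begin{equation}\label{dini}
\int_0^1f(r)\,r\,dr<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

The next theorem is the main result. Let $\lambda_m$ be the first Dirichlet eigenvalue of the unit ball in $\R^m$, and put
\[
\widehat f(\rho)=\frac2{\rho^2}\int_0^\rho f(r)\,r\,dr .
\]

\begin{theorem}\label{T3}
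Let $M$ have non-negative Ricci curvature, and suppose that \eqref{H} holds. There is $a>0$, depending only on $c$, with the following properties.
\begin{enumerate}
\item[(i)] If $\alpha<2$ and $\beta<2$, then for all $t>0$
\begin{equation}\label{two}
2^{-|\alpha|}\int_D\delta^{-\alpha-\beta}e^{-4\lambda_mt/\delta^2}
\le Q_{\psi_\alpha,\psi_\beta}(t)\le
C\int_D\delta^{-\alpha-\beta}e^{-at/\delta^2},
\end{equation}
where $C$ depends only on $m,c,\alpha,\beta$.
\item[(ii)] If $f,g:(0,\infty)\to[0,\infty)$ are non-increasing and satisfy \eqref{dini}, then for all $t>0$
\begin{equation}\label{fg}
Q_{f(\delta),g(\delta)}(t)\le C\int_D\widehat f(\delta+\sqrt t)\,\widehat g(\delta+\sqrt t)\,e^{-at/\delta^2},
\end{equation}
where $C$ depends only on $m$ and $c$.
\end{enumerate}
\end{theorem}

In these theorems $D$ may have infinite measure and infinite inradius. The range of $\alpha$ and $\beta$ is optimal. Indeed, by Theorem \ref{T2}(iii), $Q_{\psi_\alpha,\psi_\beta}(t)=\infty$ if $\max\{\alpha,\beta\}\ge2$, unless $D$ is stochastically complete. That exception does not occur when $|D|<\infty$ \cite[Section 1]{BGGK}. For $\alpha,\beta\in[0,2)$, part (ii) shows that the constant $C$ in \eqref{two} is at most $C(m,c)(2-\alpha)^{-1}(2-\beta)^{-1}$. This order is attained on the half-line, where $p(x,y;1)$ is comparable to $xy$ for $x,y\le1$. We make no attempt to optimise numerical constants.

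Bounds of the shape \eqref{two} go back to Davies \cite{D85}, who proved them for the heat trace of Euclidean domains. In $\R^m$ the finiteness of the trace is related to that of $Q_{1,1}$ in \cite{BD,BHV}. Theorem \ref{T2}(i) may be compared with Ancona's characterisation of \eqref{H} by strong barriers \cite{An}. When $M=\R^m$ and $D_r=D$, \eqref{occ} follows from the bound for the torsion function in \cite{BC}. The exponent $2$ in \eqref{occ} and \eqref{layer} does not depend on $c$. In contrast, the Hardy constant enters the exponents in the $L^2$ boundary estimates of Davies \cite{D00}, and the range of weights in Kersten's asymptotics for weighted heat traces \cite{K}.

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Section \ref{sec2}. In Section \ref{sec3} we derive the sharp form of \eqref{old}, valid on any $M$ (Theorem \ref{T4}). If $|D|<\infty$ and $0<\gamma<\alpha+\beta$, then \eqref{old} holds with $\epsilon=0$ \emph{if and only if} $|D_r|=O(r^\gamma)$, and the same equivalence holds for two-sided bounds. Section \ref{sec4} contains an example which shows that the curvature hypothesis cannot be omitted from Theorems \ref{T2} and \ref{T3}.

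\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{sec2}

We use two reductions. Multiplying the metric by a constant changes neither $c$ nor the sign of the Ricci curvature, and \eqref{gen}, \eqref{layer}, \eqref{two} and \eqref{fg} are invariant under the corresponding change of scale. So each of them need only be proved for one value of $t$. Also, $D$ is an increasing union of open sets $\Omega$ with smooth boundary and compact closure in $D$, and their Dirichlet heat kernels $p_\Omega$ increase to $p$. Below $\Omega$ is always such a set, and $H$ is the operator $-\Delta$ in $L^2(\Omega)$ with Dirichlet conditions. The function $\delta$ still refers to $D$. Constants $C$ may change from line to line but never depend on $\Omega$.

Put
\[
\sigma=1+\delta,\qquad \varrho=\delta/\sigma .
\]
Then $\sigma\ge1$, $|\nabla\sigma|\le1$ and $\varrho^{-2}\le2+2\delta^{-2}$. Hence \eqref{H} gives, with $K=2\max\{1,c^2\}$,
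\begin{equation}\label{W}
\int_\Omega w^2\varrho^{-2}\le K\int_\Omega(|\nabla w|^2+w^2),\qquad w\in W^{1,2}_0(\Omega).
\end{equation}

The following lemma is a weighted inequality of Rellich type. The device of applying Hardy's inequality to a power of the solution is taken from \cite{DH,BG04,BGGK}.

\begin{lemma}\label{L1}
Suppose that \eqref{W} holds. Let $2\le q<\infty$, $k\in\R$ and $\lambda\ge1+k^2$. Let $f\ge0$ be bounded on $\Omega$, and let $v=(\lambda+H)^{-1}f$. Then
\[
\|v\|\le2qK\,\|\varrho^2f\|,
\]
where both norms are those of $L^q(\Omega,\sigma^k\varrho^{-2}dx)$.
\end{lemma}

\begin{proof}
The function $v$ is non-negative, bounded and in $W^{1,2}_0(\Omega)$. Put $z=v^{q/2}$ and $w=\sigma^{k/2}z$. Test the equation $(\lambda+H)v=f$ against $\sigma^kv^{q-1}$. Since $4(q-1)/q^2\ge2/q$, we obtain
\begin{align*}
\int_\Omega\sigma^kv^{q-1}f
&\ge\lambda\int_\Omega w^2+\frac2q\int_\Omega\sigma^k|\nabla z|^2-\frac{2|k|}q\int_\Omega\sigma^kz|\nabla z|\\
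&\ge\Bigl(\lambda-\frac{k^2}q\Bigr)\int_\Omega w^2+\frac1q\int_\Omega\sigma^k|\nabla z|^2 .
\end{align*}
Now $|\nabla w|^2\le2\sigma^k|\nabla z|^2+k^2w^2/2$ and $\lambda-5k^2/(4q)\ge1$. So by \eqref{W}
\[
\int_\Omega\sigma^kv^{q-1}f\ge\frac1{2q}\int_\Omega(|\nabla w|^2+w^2)\ge\frac{\|v\|^q}{2qK}.
\]
By H\"older's inequality the left side is at most $\|v\|^{q-1}\|\varrho^2f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $t=1$ and $I=\int_D\sigma^{-\alpha-\beta}\varrho^N$. We apply Lemma \ref{L1} repeatedly, with exponents decreasing to $2$. Choose an integer $n\ge1$ such that $L=2(2n-\alpha)\ge N+2$, and put
\[
q_j=\frac L{2j-\alpha},\qquad k_j=\alpha q_j-\alpha-\beta\quad(1\le j\le n),\qquad\lambda=1+\max_jk_j^2 .
\]
Since $\alpha<2$, we have $2=q_n\le q_j<\infty$. Let $d\nu=\sigma^{-\alpha-\beta}\varrho^{-2}dx$ on $\Omega$, so that $\int_\Omega\varrho^Ld\nu\le I$. Let $v_j=(\lambda+H)^{-j}\psi_\alpha$, where $\psi_\alpha$ is restricted to $\Omega$. Lemma \ref{L1} with $q=q_j$ and $k=k_j$ reads
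\[
\|\sigma^\alpha v_j\|_{L^{q_j}(\nu)}\le C\|\varrho^2\sigma^\alpha v_{j-1}\|_{L^{q_j}(\nu)}.
\]
For $j=1$ the norm on the right is $\|\varrho^{2-\alpha}\|_{L^{q_1}(\nu)}\le I^{1/q_1}$. For $j\ge2$ we have $1/q_j=2/L+1/q_{j-1}$, so this norm is at most $I^{2/L}\|\sigma^\alpha v_{j-1}\|_{L^{q_{j-1}}(\nu)}$. By induction $\|\sigma^\alpha v_j\|_{L^{q_j}(\nu)}\le CI^{1/q_j}$. Taking $j=n$ and using $\varrho\le1$ gives
\begin{equation}\label{vn}
\int_\Omega\sigma^{\alpha-\beta}v_n^2\le CI .
\end{equation}

We pass from the resolvent to the semigroup by Davies' method of weights \cite{D89}. Let $k=\alpha-\beta$, $|\vartheta|\le\pi/3$, $f\in L^2(\Omega)$ and $f_s=\exp(-se^{i\vartheta}H)f$. For $s>0$,
\begin{align*}
\frac d{ds}\int_\Omega\sigma^k|f_s|^2
&\le-2\cos\vartheta\int_\Omega\sigma^k|\nabla f_s|^2+2|k|\int_\Omega\sigma^k|f_s||\nabla f_s|\\
&\le k^2\int_\Omega\sigma^k|f_s|^2 .
\end{align*}
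Thus $e^{-zH}$ has norm at most $e^{k^2|z|/2}$ on $L^2(\Omega,\sigma^kdx)$ when $|\arg z|\le\pi/3$. By Cauchy's formula on the circle $|z-1/2|=1/4$, the norm of $(\lambda+H)^ne^{-H/2}$ on this space is bounded in terms of $k,n,\lambda$. This operator maps $v_n$ to $e^{-H/2}\psi_\alpha$, so \eqref{vn} yields
\[
\int_\Omega\sigma^{\alpha-\beta}(e^{-H/2}\psi_\alpha)^2\le CI .
\]
The same holds with $\alpha$ and $\beta$ interchanged. By the Cauchy--Schwarz inequality,
\[
\int_\Omega\psi_\beta\,e^{-H}\psi_\alpha=\int_\Omega(e^{-H/2}\psi_\alpha)(e^{-H/2}\psi_\beta)\le CI .
\]
It remains to let $\Omega$ increase to $D$.
\end{proof}

The proof uses \eqref{H} only through \eqref{W}. So if a term $c'\int_Dw^2$ is added to the right side of \eqref{H}, then \eqref{gen} still holds for $0<t\le1$, with $C$ depending also on $c'$.

\medskip
For the rest of this section $M$ has non-negative Ricci curvature. Let $p_M$ and $P_t$ be the heat kernel and heat semigroup of $M$. Let $\PP_x$ be the law of Brownian motion on $M$ with generator $\Delta$ started at $x$, and let $\tau_O$ be its exit time from an open set $O$. Thus $u_1(x;t)=\PP_x(\tau_D>t)$. We need the following standard facts.

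By the Bishop--Gromov theorem,
\begin{equation}\label{BG}
|B(x,R)|\le(R/r)^m|B(x,r)|,\qquad0<r\le R .
\end{equation}
Summing over annuli gives, for $b>0$,
\begin{equation}\label{ann}
\int_Me^{-bd(x,y)^2}dy\le C(m,b)\,|B(x,1)| .
\end{equation}
Li and Yau \cite{LY} proved that every positive solution $v$ of the heat equation on $M\times(0,\infty)$ satisfies
\begin{equation}\label{LY}
\frac{|\nabla v|^2}v\le\Delta v+\frac m{2t}\,v ,
\end{equation}
and that
\begin{equation}\label{Gauss}
p_M(x,y;1)\le C(m)\,|B(x,1)|^{-1}e^{-d(x,y)^2/5}.
\end{equation}
By \eqref{LY}, $t^{m/2}p_M(x,y;t)$ is non-decreasing in $t$. Finally, comparison of radial processes \cite[Section 3.5]{Hsu} shows that $\PP_x(\tau_{B(x,R)}>t)$ is at least the corresponding probability in $\R^m$. Hence
\begin{equation}\label{exit}
\PP_x(\tau_{B(x,R)}\le t)\le2^{(m+2)/2}e^{-R^2/(8t)},\qquad
\PP_x(\tau_{B(x,R)}>t)\ge e^{-\lambda_mt/R^2};
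\end{equation}
for the first inequality see also \cite[Lemma 6]{BGGK}.

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Assume \eqref{H}. Let $f\in C_c^\infty(\Omega)$ with $f\ge0$ and $\int f=1$. Let $U=H^{-1}f$, extended by $0$ to a Lipschitz function on $M$. As $U$ has compact support in $D$,
\[
S=\sup_{r>0}r^{-2}\int_{D_r}U<\infty .
\]
It suffices to show that $S\le A$, with $A$ depending only on $m$ and $c$. For then $\int f\,H^{-1}1_{D_r}\le Ar^2$ for all such $f$, so $H^{-1}1_{D_r}\le Ar^2$ on $\Omega$, and \eqref{occ} follows by exhaustion. We cannot apply \eqref{H} to $U^{1/2}$, which has infinite energy. We shall apply it to a substitute built from $U$ and a smoothed version of $U$.

By Green's formula, the inward normal derivative of $U$ defines a probability measure $\mu$ on $\partial\Omega$, and
\begin{equation}\label{green}
\int_\Omega\nabla U\cdot\nabla\varphi=\int_\Omega f\varphi-\int_{\partial\Omega}\varphi\,d\mu
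\end{equation}
for every Lipschitz function $\varphi$ on $\overline\Omega$. Fix $r>0$ and $\Lambda\ge1$, and put $R=e^\Lambda r$ and $V=P_{R^2}U$. The function $V$ is smooth and positive. By \eqref{green}, $\partial_sP_sU=\Delta P_sU=P_s(\mu-f)$. Together with \eqref{LY} this gives
\begin{equation}\label{V}
\int_M|\Delta V|\le2,\qquad\int_M|U-V|\le2R^2,\qquad\frac{|\nabla V|^2}V\le\Delta V+\frac m{2R^2}V .
\end{equation}
On $D$ define
\[
\eta=\frac1\Lambda\log_+\frac R{\max\{\delta,r\}},\qquad h=\frac{1_{D_R}}{\Lambda\max\{\delta,r\}} .
\]
Then $0\le\eta\le1$, $\eta=1$ on $D_r$, $|\nabla\eta|\le h$ and $\eta\le Rh$. By Fubini's theorem,
\[
\Lambda^2\int_Dh^2U=R^{-2}\int_{D_R}U+\int_r^R\frac2{s^3}\Bigl(\int_{D_s}U\Bigr)ds\le(1+2\Lambda)S .
\]
Since $h\le1/r$, it follows from \eqref{V} that
\begin{equation}\label{E}
E:=\int_Dh^2V\le\frac{3S}\Lambda+2e^{2\Lambda}.
\end{equation}

Let $\theta=\min\{U/V,1\}$, a Lipschitz function supported in $\overline\Omega$. Define $X,Y,Z\ge0$ by
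\[
X^2=\int_D\eta^2V|\nabla\theta|^2,\qquad Y^2=\int_D\eta^2\frac{|\nabla V|^2}V,\qquad Z^2=\int_DV|\nabla\eta|^2 .
\]
Then $X<\infty$ and $Z^2\le E$, and $Y^2\le2+mE/2$ by \eqref{V}. To estimate $X$, take $\varphi=-\eta^2(1-\theta)$ in \eqref{green}. Since $-1\le\varphi\le0$,
\[
\int_\Omega\eta^2\nabla U\cdot\nabla\theta-2\int_\Omega\eta(1-\theta)\nabla U\cdot\nabla\eta\le1 .
\]
Both integrands vanish almost everywhere on $\{\theta=1\}$. On $\{\theta<1\}$ we have $\nabla U=V\nabla\theta+\theta\nabla V$. The Cauchy--Schwarz inequality therefore gives
\[
X^2\le1+XY+2XZ+2YZ ,
\]
whence $X^2\le2+5Y^2+8Z^2$. The function $w=\eta\theta V^{1/2}$ is Lipschitz with compact support in $D$, and
\[
\int_D|\nabla w|^2\le(X+Y/2+Z)^2\le C_m(1+E),
\]
where $C_m$ depends only on $m$. By \eqref{H},
\[
r^{-2}\int_{D_r}\theta^2V\le\int_D\frac{w^2}{\delta^2}\le c^2C_m(1+E).
\]
Next, $U\le\theta^2V+|U-V|$. This is an equality where $U\ge V$, and elsewhere it is the inequality $2U\le U^2/V+V$. Using \eqref{V} and \eqref{E} we arrive at
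\[
r^{-2}\int_{D_r}U\le c^2C_m\Bigl(1+2e^{2\Lambda}+\frac{3S}\Lambda\Bigr)+2e^{2\Lambda}.
\]
Choose $\Lambda=\max\{1,6c^2C_m\}$ and take the supremum over $r$. The term containing $S$ on the right is at most $S/2$. As $S$ is finite, it is bounded in terms of $m$ and $c$.

Conversely, assume \eqref{occ}. By the Schur test, $1_{D_r}H^{-1}1_{D_r}$ has norm at most $Ar^2$ on $L^2(\Omega)$. For $w\in W^{1,2}_0(\Omega)$ and $v=1_{D_r}w$ we have
\[
\|v\|_2^4=\langle v,w\rangle^2\le\langle H^{-1}v,v\rangle\|\nabla w\|_2^2\le Ar^2\|v\|_2^2\|\nabla w\|_2^2 .
\]
Hence, for every $k\in\Z$,
\begin{equation}\label{shell}
\int_{\{e^k\le\delta<e^{k+1}\}}\frac{w^2}{\delta^2}\le e^2A\int_D|\nabla w|^2 .
\end{equation}
We now use IMS localisation. Let
\begin{equation}\label{chi}
\chi(s)=\cos(\pi s/2)\,1_{(-1,1)}(s),
\end{equation}
and put $\chi_j=\chi(n^{-1}\log\delta-j)$ for $j\in\Z$, where $n\ge\pi^2e^2A$ is a positive integer. Then $\sum_j\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le\pi^2/(4n^2\delta^2)$. Each set $\{\chi_j\ne0\}$ is covered by $2n$ of the shells in \eqref{shell}. Applying \eqref{shell} to $\chi_jw$, we find
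\[
\int_D\frac{w^2}{\delta^2}\le2ne^2A\sum_j\int_D|\nabla(\chi_jw)|^2\le2ne^2A\int_D|\nabla w|^2+\frac12\int_D\frac{w^2}{\delta^2}.
\]
This proves \eqref{H} with $c^2=4ne^2A$.

\smallskip
(ii) Let $t=1$ and $\psi=1_{D_r}$, and let $T$ be the first entrance time of Brownian motion into $D_r$. By \eqref{occ} and the strong Markov property,
\[
\int_0^{1/2}u_\psi(z;s)\,ds\le Ar^2\,\PP_z(T\le1/2),\qquad z\in D .
\]
For $0<s<1/2$ we have $p(x,z;1-s)\le p_M(x,z;1-s)\le2^{m/2}p_M(x,z;1)$, and so
\[
u_\psi(x;1)\le2^{m/2}\int_Dp_M(x,z;1)u_\psi(z;s)\,dz .
\]
Averaging over $s$ and using the Markov property at time $1$, we obtain
\[
u_\psi(x;1)\le2^{1+m/2}Ar^2\,\PP_x(T\le3/2).
\]
This proves \eqref{layer} if $\delta(x)\le1$. It also does so if $r\le\delta(x)/2$, because then $T\ge\tau_{B(x,\delta(x)/2)}$, and the probability is at most $Ce^{-\delta(x)^2/48}$ by \eqref{exit}. In the remaining case $4r\ge1+\delta(x)$, and \eqref{layer} follows from $u_\psi\le1$.

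We record a consequence. If $f\ge0$ is non-increasing, then $\{f>s\}$ is an interval with endpoints $0$ and some $r(s)\in[0,\infty]$, and
\begin{equation}\label{cake}
f(\delta)=\int_0^\infty1_{\{f(\delta)>s\}}\,ds,\qquad\widehat f(\rho)=\int_0^\infty\min\{1,r(s)^2/\rho^2\}\,ds .
\end{equation}
Since the right side of \eqref{layer} is continuous in $r$, that bound also holds for the sets $\{\delta\le r\}$. Combining it with $u_1\le1$ gives
\begin{equation}\label{point}
u_{f(\delta)}(x;t)\le C(m,c)\,\widehat f(\delta(x)+\sqrt t).
\end{equation}

\smallskip
(iii) The function $-\partial_tu_1$ is a non-negative solution of the heat equation on $D\times(0,\infty)$. If it vanished at $(x,t)$, then by the strong maximum principle it would vanish on $\{x\}\times(0,t]$, and $u_1(x;t)$ would equal $1$. So $\kappa=-\partial_tu_1(x;t)>0$. Write $F(r)=u_{1_{D_r}}(x;t)$. For $s>0$ and a positive integer $L$, \eqref{exit} and \eqref{layer} give
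\begin{align*}
u_1(x;t)-u_1(x;t+s^2)&=\int_Dp(x,y;t)\,\PP_y(\tau_D\le s^2)\,dy\\
&\le F(Ls)+C\sum_{j\ge L}e^{-j^2/8}F((j+1)s)\\
&\le F(Ls)+\frac{Cs^2}t\sum_{j\ge L}(j+1)^2e^{-j^2/8}.
\end{align*}
Fix $L$ so large that the last term is at most $\kappa s^2/2$. Dividing by $s^2$ and letting $s\to0$, we find $\liminf_{r\to0}r^{-2}F(r)\ge\kappa/(2L^2)$.

As $F$ is non-decreasing, there is $\kappa'>0$ with $F(r)\ge\kappa'\min\{1,r^2\}$ for all $r>0$. By \eqref{cake}, $u_{f(\delta)}(x;t)\ge\kappa'\widehat f(1)$. Together with \eqref{point} this proves the last assertion.
\end{proof}

By \eqref{point}, the heat flow turns singular data into data which vary slowly on the scale $\sqrt t$. The next lemma deals with data of that kind.

\begin{lemma}\label{L2}
Suppose that \eqref{H} holds, and let $b=\min\{1,c^{-2}\}/200$. Let $k\ge0$, and let $\Phi,\Psi:D\to[0,\infty)$ satisfy
\begin{equation}\label{temp}
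\Phi(y)\le(1+d(x,y))^k\Phi(x),\qquad\Psi(y)\le(1+d(x,y))^k\Psi(x)
\end{equation}
for all $x,y\in D$. Then
\[
Q_{\Phi,\Psi}(1)\le C(m,c,k)\int_D\Phi\Psi\,e^{-b/\delta^2}.
\]
\end{lemma}

\begin{proof}
Fix $x\in D$. Let $R$ be the least number $R\ge1$ for which there is a point $y_0$ with $d(x,y_0)\le R$ and $\delta(y_0)\ge1/R$. It exists because $\delta(x)>0$ and closed balls are compact. We claim that
\begin{equation}\label{surv}
u_1(x;1)\le Ce^{-18bR^2}.
\end{equation}
This is trivial if $R=1$. If $R>1$, then minimality gives $\delta\le1/R$ on $O=D\cap B(x,R)$. By \eqref{H}, the Dirichlet spectrum of $O$ lies in $[R^2/c^2,\infty)$. Therefore
\[
\|p_O(x,\cdot\,;1)\|_2\le e^{-R^2/(2c^2)}\|p_O(x,\cdot\,;1/2)\|_2\le e^{-R^2/(2c^2)}p_M(x,x;1)^{1/2}.
\]
By the Cauchy--Schwarz inequality, \eqref{BG} and \eqref{Gauss},
\[
\PP_x(\tau_O>1)\le|B(x,R)|^{1/2}\|p_O(x,\cdot\,;1)\|_2\le CR^{m/2}e^{-R^2/(2c^2)}.
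\]
Since $u_1(x;1)\le\PP_x(\tau_O>1)+\PP_x(\tau_{B(x,R)}\le1)$, claim \eqref{surv} follows from \eqref{exit}. Using also \eqref{ann}, \eqref{Gauss} and \eqref{temp}, we get
\begin{equation}\label{uPhi}
u_\Phi(x;1)\le u_1(x;1)^{1/2}\Bigl(\int_Dp_M(x,y;1)\Phi(y)^2dy\Bigr)^{1/2}\le Ce^{-9bR^2}\Phi(x).
\end{equation}

Put $W=\Phi\Psi$ and $B'=B(y_0,1/(2R))$. For $y\in B'$ we have $\delta(y)\ge1/(2R)$ and $d(x,y)\le2R$. Moreover
\[
W(x)\le(3R)^{2k}W(y),\qquad|B(y,1)|\le|B(y_0,2)|\le(4R)^m|B'| .
\]
Integrating over $B'$ only, we see that
\[
\int_D\frac{e^{-bd(x,y)^2}}{|B(y,1)|}\,W(y)e^{-b/\delta(y)^2}dy\ge(4R)^{-m}(3R)^{-2k}e^{-8bR^2}W(x).
\]
Comparison with \eqref{uPhi} gives
\[
\Psi(x)u_\Phi(x;1)\le C\int_D\frac{e^{-bd(x,y)^2}}{|B(y,1)|}\,W(y)e^{-b/\delta(y)^2}dy .
\]
Now integrate over $x\in D$ and use \eqref{ann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
On the ball $B=B(x,\delta(x)/2)$ we have $\psi_\alpha\ge2^{-|\alpha|}\psi_\alpha(x)$. By domain monotonicity and \eqref{exit},
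\[
u_{\psi_\alpha}(x;t)\ge2^{-|\alpha|}\psi_\alpha(x)\,\PP_x(\tau_B>t)\ge2^{-|\alpha|}\psi_\alpha(x)\,e^{-4\lambda_mt/\delta(x)^2}.
\]
This gives the lower bound in \eqref{two}.

For the upper bounds take $t=3$ and $a=b/6$, with $b$ as in Lemma \ref{L2}. By the semigroup property,
\begin{equation}\label{three}
Q_{\psi,\phi}(3)=Q_{u_\psi(\cdot;1),\,u_\phi(\cdot;1)}(1).
\end{equation}
Let $f,g$ be as in (ii). Then $\widehat f(\rho)$ is non-increasing and $\rho^2\widehat f(\rho)$ is non-decreasing, and likewise for $g$. Since $\sigma(y)\le(1+d(x,y))\sigma(x)$, the functions $\widehat f(\sigma)$ and $\widehat g(\sigma)$ satisfy \eqref{temp} with $k=2$. By \eqref{point}, \eqref{three} and Lemma \ref{L2},
\[
Q_{f(\delta),g(\delta)}(3)\le C\int_D\widehat f(\sigma)\,\widehat g(\sigma)\,e^{-b/\delta^2}.
\]
As $\widehat f(\sigma)\le3\widehat f(\delta+\sqrt3)$, and likewise for $g$, this proves (ii).

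For every $\alpha<2$ we have $u_{\psi_\alpha}(\cdot\,;1)\le C\sigma^{-\alpha}$. For $\alpha\ge0$ this is \eqref{point}. For $\alpha<0$ it follows from \eqref{ann} and \eqref{Gauss}, since $\psi_\alpha(y)\le(1+d(x,y))^{|\alpha|}\sigma(x)^{|\alpha|}$. The functions $\sigma^{-\alpha}$ and $\sigma^{-\beta}$ satisfy \eqref{temp} with $k=\max\{|\alpha|,|\beta|\}$. So \eqref{three} and Lemma \ref{L2} give
\[
Q_{\psi_\alpha,\psi_\beta}(3)\le C\int_D\sigma^{-\alpha-\beta}e^{-b/\delta^2}\le C\int_D\delta^{-\alpha-\beta}e^{-b/(2\delta^2)},
\]
where the last step uses that $(1+1/\delta)^{-\alpha-\beta}e^{-b/(2\delta^2)}$ is bounded. This is the upper bound in \eqref{two}.
\end{proof}

\section{Singular data and the measure of boundary layers}\label{sec3}

We return to an arbitrary complete $M$. The notation $F\asymp G$ means that $F=O(G)$ and $G=O(F)$. All asymptotic statements refer to $t\to0$ or $r\to0$. The setting of \eqref{old} is contained in part (i) below.

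\begin{theorem}\label{T4}
Suppose that \eqref{H} holds and that $|D|<\infty$. Let $\alpha<2$, $\beta<2$ and $\gamma>0$, and write $s=\alpha+\beta$ and $Q=Q_{\psi_\alpha,\psi_\beta}$. If $s<0$, suppose also that $\delta$ is bounded.
\begin{enumerate}
\item[(i)] If $s>\gamma$, then
\begin{align*}
Q(t)=O(t^{(\gamma-s)/2})\quad&\Longleftrightarrow\quad|D_r|=O(r^\gamma),\\
Q(t)\asymp t^{(\gamma-s)/2}\quad&\Longleftrightarrow\quad|D_r|\asymp r^\gamma .
\end{align*}
\item[(ii)] If $s=\gamma$, then $|D_r|=O(r^\gamma)$ implies $Q(t)=O(\log(1/t))$, and $|D_r|\asymp r^\gamma$ implies $Q(t)\asymp\log(1/t)$.
\item[(iii)] If $s<\gamma$, then $|D_r|=O(r^\gamma)$ implies $Q(t)\asymp1$.
\end{enumerate}
\end{theorem}

The lower bound in \eqref{two} is not available here, and we use the following substitute. Put
\[
T(r)=\int_{D\setminus D_r}\delta^{-s},
\]
which is finite for $r>0$ under the hypotheses of the theorem.

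\begin{lemma}\label{L3}
Under the hypotheses of Theorem \ref{T4} there is $C_1$, depending only on $\alpha$ and $\beta$, such that
\[
T(er)\le C_1\bigl(Q(t)+tr^{-2}T(r)\bigr),\qquad r>0,\ t>0 .
\]
\end{lemma}

\begin{proof}
For $j\ge1$ let $\chi_j=\chi(\log(\delta/r)-j)$, with $\chi$ as in \eqref{chi}. These functions vanish on $D_r$ and satisfy $|\nabla\chi_j|\le\pi/(2r)$. They lie in $W^{1,2}_0(D)$, since $M$ is complete and $|D|<\infty$. By the spectral theorem,
\begin{equation}\label{spec}
\|\chi_j\|_2^2\le Q_{\chi_j,\chi_j}(t)+t\|\nabla\chi_j\|_2^2 .
\end{equation}
We have $\sum_j\chi_j^2\le1$, with equality on $D\setminus D_{er}$. Also $re^{j-1}<\delta<re^{j+1}$ where $\chi_j\ne0$. In particular,
\[
\sum_j(re^j)^{-s}\chi_j(x)\chi_j(y)\le e^{|\alpha|+|\beta|}\psi_\alpha(x)\psi_\beta(y).
\]
The lemma follows on multiplying \eqref{spec} by $(re^j)^{-s}$ and summing over $j$.
\end{proof}

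\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that $|D_r|=O(r^\gamma)$, so that $|D_r|\le C\min\{r^\gamma,1\}$ for all $r>0$. For $s>0$, Theorem \ref{T1} with $N=0$ gives
\begin{equation}\label{up}
Q(t)\le C\int_D(\delta+\sqrt t)^{-s}=Cs\int_0^\infty\frac{|D_r|\,dr}{(r+\sqrt t)^{s+1}} .
\end{equation}
The right side is $O(t^{(\gamma-s)/2})$, $O(\log(1/t))$ or $O(1)$ according as $s>\gamma$, $s=\gamma$ or $s<\gamma$. For $s\le0$ the inequality in \eqref{up} gives $Q(t)=O(1)$ directly. This proves the upper bounds for $Q$.

If $|D_r|\asymp r^\gamma$, then $|D_{Lr}\setminus D_r|\asymp r^\gamma$ for a large fixed $L$. Summing over such shells gives $T(r)\asymp r^{\gamma-s}$ in case (i), and $T(r)\asymp\log(1/r)$ in case (ii). In case (iii) the bound $|D_r|=O(r^\gamma)$ alone gives $T(r)\asymp1$. In each case there is $C_2$ with $T(r)\le C_2T(er)$ for small $r$. Lemma \ref{L3} with $r^2=2C_1C_2t$ now gives $Q(t)\ge T(er)/(2C_1)$. This proves the lower bounds for $Q$.

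It remains to prove the implications from left to right in (i). Suppose that $s>\gamma$ and $Q(t)=O(t^{(\gamma-s)/2})$. Put $G(r)=r^{s-\gamma}T(r)$, and apply Lemma \ref{L3} with $t=e^{-s}r^2/(2C_1)$. For all small $r$ we get
\[
G(er)\le C+\tfrac12e^{-\gamma}G(r).
\]
Iterating, and using the trivial bound $G(r)\le|D|r^{-\gamma}$, we obtain for every $n\ge1$
\[
G(r)\le2C+2^{-n}e^{-n\gamma}G(e^{-n}r)\le2C+2^{-n}|D|r^{-\gamma}.
\]
Hence $T(r)=O(r^{\gamma-s})$, and $|D_{er}\setminus D_r|\le(er)^sT(r)=O(r^\gamma)$. Summing over shells gives $|D_r|=O(r^\gamma)$.

If in addition $Q(t)\asymp t^{(\gamma-s)/2}$, then by \eqref{up}, for any fixed $L$ and small $t$,
\[
t^{(\gamma-s)/2}\le Ct^{-s/2}|D_{L\sqrt t}|+CT(L\sqrt t)\le Ct^{-s/2}|D_{L\sqrt t}|+C'L^{\gamma-s}t^{(\gamma-s)/2},
\]
with $C$ and $C'$ independent of $L$. Choosing $L$ such that $C'L^{\gamma-s}\le1/2$, we conclude that $r^\gamma=O(|D_r|)$.
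\end{proof}

\section{The case of a punctured model manifold}\label{sec4}

We show that the polynomial factor in Theorem \ref{T1} cannot in general be improved to the exponential factor of Theorem \ref{T3}.

\begin{theorem}\label{T5}
There exist a complete three-dimensional manifold $M$ and an open set $D\subset M$ satisfying \eqref{H} such that, for all $\alpha,\beta\ge0$ and $t>0$,
\[
\int_D\delta^{-\alpha-\beta}e^{-t/\delta^2}<\infty,\qquad Q_{\psi_\alpha,\psi_\beta}(t)=\infty .
\]
Both \eqref{occ} and \eqref{layer} fail for this $D$.
\end{theorem}

\begin{proof}
Let $M$ be $\R^3$ with the metric $d\rho^2+J(\rho)^2d\omega^2$ in polar coordinates, where
\[
J(\rho)=\rho\exp\bigl(\rho^2\log(2+\rho^2)\bigr).
\]
Since $J$ is convex and $J'(0)=1$, this is a Cartan--Hadamard manifold. We have $\log|B(0,\rho)|=O(\rho^2\log\rho)$ as $\rho\to\infty$, so $\int^\infty\rho\,d\rho/\log|B(0,\rho)|=\infty$. By Grigor'yan's volume test \cite[Theorem 11.8]{G}, $M$ is stochastically complete.

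The function
\[
\ell=\frac1{(\rho+10)\log(\rho+10)}
\]
is Lipschitz on $M$ with constant $1/100$. Let $Z\subset M$ be a maximal set such that the balls $B_z=B(z,\ell(z))$, $z\in Z$, are disjoint. The set $Z$ is locally finite, and we put $D=M\setminus Z$. By maximality, for each $x$ there is $z\in Z$ with $d(x,z)<\ell(x)+\ell(z)$. Hence
\begin{equation}\label{small}
\delta\le3\ell<1 .
\end{equation}

We verify \eqref{H}. Let $d_z=d(\cdot,z)$. The function $1/\ell$ increases with $\rho$, and $\Delta\rho=2J'/J\ge c_0/\ell$ for some $c_0>0$. By Laplacian comparison, $\Delta d_z\ge2/d_z$. Therefore
\[
\operatorname{div}(\ell^{-1}\nabla\rho)\ge c_0\ell^{-2},\qquad\operatorname{div}(d_z^{-1}\nabla d_z)\ge d_z^{-2}.
\]
Multiply by $w^2$, where $w$ is Lipschitz with compact support, integrate by parts, and use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{HH}
\int_M\frac{w^2}{\ell^2}\le\frac4{c_0^2}\int_M|\nabla w|^2,\qquad\int_M\frac{w^2}{d_z^2}\le4\int_M|\nabla w|^2 .
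\end{equation}
Let $z$ be a point of $Z$ nearest to $x$. Either $x$ lies in $B_z'=B(z,\ell(z)/2)$, or $\ell(x)\le3\delta(x)$. Thus
\[
\delta^{-2}\le9\ell^{-2}+\sum_{z\in Z}1_{B_z'}\,d_z^{-2}.
\]
The second inequality in \eqref{HH}, applied to $w$ times a cut-off function, gives
\[
\int_{B_z'}\frac{w^2}{d_z^2}\le C\int_{B_z}\Bigl(|\nabla w|^2+\frac{w^2}{\ell^2}\Bigr).
\]
Summing over the disjoint balls $B_z$ and using the first inequality in \eqref{HH}, we obtain \eqref{H}.

The countable set $Z$ is polar, so $u_1\equiv1$ on $D$. By \eqref{small}, $Q_{\psi_\alpha,\psi_\beta}(t)\ge Q_{1,1}(t)=|D|=\infty$. Also $D_1=D$, so \eqref{occ} and \eqref{layer} fail for $r=1$. On the other hand, \eqref{small} gives
\[
\delta^{-\alpha-\beta}e^{-t/\delta^2}\le Ce^{-t/(2\delta^2)}\le C\exp\bigl(-t\rho^2\log^2(\rho+10)/18\bigr),
\]
and the right side is integrable with respect to $J(\rho)^2d\rho$.
\end{proof}

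A simpler punctured domain shows that \eqref{H} cannot be omitted from Theorems \ref{T1}, \ref{T3} and \ref{T4}. Let $E=\{0,1,1/2,1/3,\dots\}$ and $D=B(0,2)\setminus(E\times E)\subset\R^2$. The $r$-neighbourhood of $E\times E$ has measure $\asymp r$. So $|D_r|\asymp r$, and $\psi_\alpha$ is not integrable near $E\times E$ if $\alpha\ge1$. Since $E\times E$ is polar, $p$ is the Dirichlet heat kernel of the disc. Hence $Q_{\psi_\alpha,\psi_\beta}\equiv\infty$ for $\alpha\ge1$.

\end{document}
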